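\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\E}{\mathsf{E}}
\let\P\relax
\DeclareMathOperator{\P}{\mathsf{P}}
\DeclareMathOperator{\Q}{\mathsf{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\uW}{\underline{W}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tp}{\intercal}

\begin{document}

\title{The Sharp Threshold for Support Recovery from Multiple Measurement Vectors with Growing Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
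We determine how many noisy Gaussian measurements are needed to locate the $k$ nonzero rows of an $m\times l$ signal. For a fixed matrix $W$ of nonzero values, Jin and Rao showed that the answer is $(\log m)/c(W)$, where $c(W)$ is the symmetric capacity of a multiple access channel. We allow any $k\le m/2$, any dependence of $W$ on $m$, and a slowly growing $l$. The threshold becomes
\[
k+\max\left\{\frac{\log(m/k)}{c(W)},\ \max_{j\le k}\frac{2(\sqrt{\log m}+\sqrt{\log j})^2}{\rho_j^2}\right\},
\]
where $\rho_j$ is the $j$th smallest row norm of $W$. Above it, one decoder, which knows neither $W$ nor the noise level, succeeds on every matrix whose capacity region contains that of $W$. Below it, the worst-case error probability of every decoder on this class tends to one. If the first summand is negligible, every decoder fails below the threshold on $W$ itself, even when $W$ is known. As a special case we obtain, with exact constants, the minimax number of measurements under a lower bound on the row norms. To our knowledge this is new in its generality even for $l=1$.
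\end{abstract}

\section{Introduction}
Let $X\in\mathbb{R}^{m\times l}$ have only $k$ nonzero rows, and let $Y=AX+Z$ be observed, with a known Gaussian matrix $A\in\mathbb{R}^{n\times m}$ and Gaussian noise $Z$. Support recovery is the task of finding the nonzero rows. The cases $l=1$ and $l>1$ are called the single measurement vector (SMV) and multiple measurement vector (MMV) problems. They model variable selection in regression, source localization with sensor arrays, and the detection of active users in a wireless network. We ask for the smallest $n$, including its leading constant, at which the task can be solved.

\subsection{Background on the SMV Problem}
Necessary and sufficient conditions that agree up to constant factors in wide parameter ranges appear in \cite{Wai09,WWR10,Rad11,AAS17,NT20}, and in \cite{GA25} for correlated designs. Exact constants are known in more special situations. Jin, Kim, and Rao \cite{JKR11} found them for a fixed vector of nonzero values. Scarlett and Cevher \cite{SC17} added a strong converse and several scalings with growing $k$, for a decoder that knows the values up to their order. Known and equal values are treated in \cite{CCG17,GZ17,RXZ20}. For very weak signals, sharp results are given in \cite{GJWY12,JJ12} when the values are homogeneous, and in \cite{RTZ22} when $k=O(\log m)$.

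\subsection{Background on the MMV Problem}
Obozinski, Wainwright, and Jordan \cite{OWJ11} located the threshold of the group Lasso. Random signal values and many measurement vectors are the subject of \cite{TN10,KM17,RMT19}, the last with a separate measurement matrix for each vector. User identification with several antennas is studied in \cite{WWCGC19}. Our starting point is the theorem of Jin and Rao \cite{JR11}. It states that if $k$, $l$, and the matrix $W$ of nonzero values are all fixed, then the threshold is $(\log m)/c(W)$, with $c(W)$ as in (\ref{eq:c}) below.

\subsection{Focus and Contributions of This Paper}
We remove the assumption that $k$, $l$, and $W$ are fixed. The sparsity may be constant, polynomial, or linear in $m$. Nothing is assumed about the rank, the conditioning, or the dynamic range of $W$. The threshold then differs from that of \cite{JR11} in three ways: $\log m$ becomes $\log(m/k)$, a second constraint arises from the weakest rows, and $k$ further measurements pay for the unknown values. We prove achievability with a single decoder that has no tuning parameter, and we prove matching strong converses. For $k\le m^{1-\Omega(1)}$ and $n\ge\log m$ the results allow any $l=o(\log m)$, and we show that the formula can fail when $l$ is of order $\log m$.

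\subsection{Organization of the Paper}
Section~\ref{sec:model} gives the model, and Section~\ref{sec:mac} explains the threshold informally in the language of communication. Section~\ref{sec:main} states the theorems and their consequences, which Section~\ref{sec:relation} compares with earlier work. Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

\subsection{Notations}
Logarithms are natural, $[k]=\{1,\dots,k\}$, and $x_+=\max\{x,0\}$. The matrix $A_U$ consists of the columns of $A$ indexed by $U$, and $\Pi_U$ is the orthogonal projection onto their span. The matrix $\uW_T$ consists of the rows of $W$ indexed by $T$, and $\uW_j$ is the $j$th row. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\preceq$ for the positive semidefinite order. A standard Gaussian matrix has i.i.d.\ $\Nc(0,1)$ entries. Limits are taken as $m\to\infty$ unless stated otherwise.

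\section{Problem Formulation}
\label{sec:model}
We use the model of \cite{JR11}. Fix $W\in\mathbb{R}^{k\times l}$ with no zero row, and draw a uniformly random tuple $\Sv=(S_1,\dots,S_k)$ of distinct elements of $[m]$. Row $S_j$ of $X$ equals $\uW_j$, and the other rows vanish. The observation is
\begin{equation}
Y=AX+Z,
\end{equation}
where $A$ and $Z$ are standard Gaussian and $\Sv,A,Z$ are independent. Entry variances $\sigma_a^2$ for $A$ and $\sigma_z^2$ for $Z$ are covered by replacing $W$ with $(\sigma_a/\sigma_z)W$.

A decoder $d$ knows $k$ and maps $(A,Y)$ to a subset of $[m]$. Its error probability is
\[
P_e(d,W)=\P\{d(A,Y)\ne\supp(X)\},\qquad \supp(X)=\{S_1,\dots,S_k\}.
\]
Let $\rho_1\le\dots\le\rho_k$ be the row norms of $W$. Permuting the rows of $W$ does not change the law of $X$, so we take $\rho_j=\|\uW_j\|$. All of $n$, $k$, $l$, and $W$ may depend on $m$.

\section{Interpretation via Communication with Many Users}
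\label{sec:mac}
\subsection{Brief Review of the Multiple Access Picture}
Following \cite{JR11}, regard the nonzero rows as senders, the columns of $A$ as codewords, and $W$ as the gains to $l$ receive antennas. The capacity region of this channel \cite{TV05} bounds the total rate of each set $T$ of senders by $C_W(T)$, and hence bounds a common rate by $c(W)$, where
\begin{equation}
C_W(T)\triangleq\frac12\log\det\left(I+\uW_T^\tp\uW_T\right),\qquad
c(W)\triangleq\min_{\emptyset\ne T\subseteq[k]}\frac{C_W(T)}{|T|}.
\label{eq:c}
\end{equation}
A receiver that does not know the gains should work on every channel at least as good as $W$. These channels form the class
\begin{equation}
\Dc(W)\triangleq\left\{W'\in\mathbb{R}^{k\times l}: C_{W'}(T)\ge C_W(T)\text{ for all }T\subseteq[k]\right\}.
\end{equation}

\subsection{Differences When the Number of Senders Grows}
Three effects are invisible for fixed $k$ and $W$. The following account is only motivation, and the proofs do not rely on it.
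\begin{enumerate}
\item \textbf{Unordered messages}: The receiver outputs a set. Each sender therefore conveys about $\log(m/k)$ nats.
\item \textbf{The unluckiest sender}: After normalization, the best inactive codeword has correlation about $\sqrt{2\log m}$ with the noise. Among the $j$ weakest senders, some sender loses about $\sqrt{2\log j}$ to the noise. The amplitude $\sqrt n\rho_j$ must exceed the sum.
\item \textbf{Unknown gains}: A codeword with an arbitrary unknown gain can be cancelled only by projecting it out. This leaves $n-k$ dimensions, much as in noncoherent communication \cite{ZT02}.
\end{enumerate}

\section{Main Results and Their Interpretations}
\label{sec:main}
\subsection{Main Results}
Define
\begin{equation}
n_1\triangleq\frac{\log(m/k)}{c(W)},\qquad
n_2\triangleq\max_{j\in[k]}\frac{2(\sqrt{\log m}+\sqrt{\log j})^2}{\rho_j^2},\qquad
n^*(W)\triangleq k+\max\{n_1,n_2\}.
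\label{eq:nstar}
\end{equation}
The theorems concern any sequence of problems for which
\begin{equation}
k\le \frac m2,\qquad l=o(n^*(W)),\qquad l=o\left(\log\frac mk+\log\log m\right).
\label{eq:assume}
\end{equation}
For fixed $l$, the last two conditions say only that $n^*(W)\to\infty$. Our decoder is
\begin{equation}
d^*(A,Y)\triangleq\argmin_{U\subseteq[m],\,|U|=k}\ \det\left(Y^\tp(I-\Pi_U)Y\right).
\label{eq:decoder}
\end{equation}
This is the classical likelihood criterion of Wilks for multivariate regression with unknown noise covariance \cite[Ch.~8]{And03}. For $l=1$ it is best subset selection. In what follows $\epsilon\in(0,1)$ is fixed. The three theorems are proved in Appendices~\ref{app:1}--\ref{app:3}.

\begin{theorem}
\label{th:1}
Assume (\ref{eq:assume}). If $n\ge(1+\epsilon)n^*(W)$, then
\[
\sup_{W'\in\Dc(W)}P_e(d^*,W')\to0.
\]
\end{theorem}

\begin{theorem}
\label{th:2}
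Assume (\ref{eq:assume}). If $n\le(1-\epsilon)\max\{n_1,n_2\}$, then $P_e(d,W)\to1$ for every sequence of decoders $d$, including those that depend on $W$.
\end{theorem}

\begin{theorem}
\label{th:3}
Assume (\ref{eq:assume}). If $n\le(1-\epsilon)n^*(W)$, then for every sequence of decoders $d$,
\[
\sup_{W'\in\Dc(W)}P_e(d,W')\to1.
\]
\end{theorem}

Thus $n^*(W)$ is the exact threshold for the class $\Dc(W)$, and knowing $W$ can save at most $k$ measurements to first order. The supremum in Theorem~\ref{th:3} cannot be dropped: if $W$ is known and scaled up sufficiently, one measurement is enough.

\subsection{Interpretations of the Main Results}
\subsubsection{The Threshold of an Individual Matrix}
Unless the signal is very strong, the supremum plays no role.

\begin{corollary}
\label{cor:1}
Assume (\ref{eq:assume}), and suppose that $C_W([k])=o(\log(m/k))$ or $k\rho_1^2=o(\log m)$. Then $P_e(d^*,W)\to0$ if $n\ge(1+\epsilon)\max\{n_1,n_2\}$, and $P_e(d,W)\to1$ for all $d$ if $n\le(1-\epsilon)\max\{n_1,n_2\}$. If also $k=m^{o(1)}$, then $\max\{n_1,n_2\}\sim(\log m)/c(W)$.
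\end{corollary}
\begin{IEEEproof}
We have $n_1\ge k\log(m/k)/C_W([k])$ and $n_2\ge2(\log m)/\rho_1^2$. Either hypothesis thus gives $k=o(\max\{n_1,n_2\})$, and Theorems~\ref{th:1} and~\ref{th:2} apply. If $k=m^{o(1)}$, then $n_1\sim(\log m)/c(W)$ and $n_2\sim2(\log m)/\rho_1^2$. The last claim follows from $c(W)\le\rho_1^2/2$.
\end{IEEEproof}

For fixed $W$ this is the threshold of \cite{JR11}, now with a strong converse. For polynomial sparsity the formula $(\log m)/c(W)$ can err in either direction. Let $k\sim m^\theta$ with $0<\theta<1$, and let all rows have norm $\rho$, with $k\rho^2=s$ and $l$ fixed. Split the rows into $r\le l$ groups of equal size, with rows identical within a group and orthogonal across groups. Concavity of the logarithm gives $c(W)=\frac r{2k}\log(1+s/r)$, so the threshold is asymptotic to
\begin{equation}
2k\log m\cdot\max\left\{\frac{1-\theta}{r\log(1+s/r)},\ \frac{(1+\sqrt\theta)^2}{s}\right\}.
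\label{eq:example}
\end{equation}
Its ratio to $(\log m)/c(W)$ is $1-\theta$ for large $s$ and tends to $(1+\sqrt\theta)^2$ as $s\to0$. Raising the rank $r$ helps, as observed in \cite{JR11}, but only until the second term takes over.

\subsubsection{A Lower Bound on the Row Norms}
The most studied signal class is of the form $\Dc(W)$.

\begin{corollary}
\label{cor:2}
For $\rho=\rho(m)>0$ let
\begin{equation}
n_\rho\triangleq k+\max\left\{\frac{2k\log(m/k)}{\log(1+k\rho^2)},\ \frac{2(\sqrt{\log m}+\sqrt{\log k})^2}{\rho^2}\right\},
\label{eq:minimax}
\end{equation}
and assume (\ref{eq:assume}) with $n_\rho$ in place of $n^*(W)$. Over the $k\times l$ matrices whose rows all have norm at least $\rho$, the minimax error probability tends to $0$ if $n\ge(1+\epsilon)n_\rho$, and to $1$ if $n\le(1-\epsilon)n_\rho$.
\end{corollary}
\begin{IEEEproof}
Let $W$ have identical rows of norm $\rho$. Then $C_W(T)=\frac12\log(1+|T|\rho^2)$ and $n^*(W)=n_\rho$. Every $W'$ satisfies $C_{W'}(T)\ge\frac12\log(1+\|\uW'_T\|^2)$, with equality for singletons. Hence $\Dc(W)$ is exactly the stated class, and Theorems~\ref{th:1} and~\ref{th:3} apply.
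\end{IEEEproof}

\subsubsection{Random Signal Values}
The additive $k$ also appears on average for a natural ensemble of full rank.

\begin{corollary}
\label{cor:3}
Fix $l\ge3$ and $\theta\in(0,1)$. Let $k\sim m^\theta$, and let $W$ be standard Gaussian, independent of $(\Sv,A,Z)$, and unknown to the decoder. Put $n_G=k\left(1+\frac{2(1-\theta)}{l\theta}\right)$. Then $\E P_e(d^*,W)\to0$ if $n\ge(1+\epsilon)n_G$, and $\E P_e(d,W)\to1$ for all $d$ if $n\le(1-\epsilon)n_G$.
\end{corollary}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:4}.
\end{IEEEproof}

Table~\ref{tab} collects some explicit thresholds. For its last line, note that when $k=\Theta(m)$ the first entry of the maximum in (\ref{eq:minimax}) is $o(k)$ if $k\rho^2\ge\sqrt{\log m}$, and is negligible against the second entry otherwise.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\centering
\caption{First-order thresholds for fixed $l$}
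\label{tab}
\begin{tabular}{l|l||c}
\hline
sparsity & signal values & threshold\\
\hline\hline
$k$ fixed & fixed $W$ (as in \cite{JR11}) & $(\log m)/c(W)$\\
\hline
$k\sim m^\theta$ & worst case, row norms $\ge1$ & $k+2k(1-\theta)/\theta$\\
\hline
$k\sim m^\theta$ & standard Gaussian, $l\ge3$ & $k+2k(1-\theta)/(l\theta)$\\
\hline
$k=\Theta(m)$, $k\le m/2$ & worst case, row norms $\ge\rho$ & $k+8(\log m)/\rho^2$\\
\hline
\end{tabular}
\end{table}

\subsubsection{The Number of Measurement Vectors}
In the last condition of (\ref{eq:assume}), $o(\cdot)$ cannot be replaced by $O(\cdot)$, whichever decoder is used. Appendix~\ref{app:4} proves the following.

\begin{proposition}
\label{prop}
Let $k=1$, $l=\lceil\log m\rceil$, $\rho_1\to0$, and $n=\lceil1.2\,n^*(W)\rceil$. Then $\sup_{W'\in\Dc(W)}P_e(d,W')\to1$ for every sequence of decoders $d$.
\end{proposition}

\section{Relation to Existing Results}
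\label{sec:relation}
\subsection{Relation to the Performance of Specific Decoders}
For $l=1$, Fletcher, Rangan, and Goyal \cite{FRG09} showed that best subset selection needs about $k+2\log(m-k)/\rho_1^2$ measurements. This anticipates the additive $k$ and the term $j=1$ of $n_2$, for that decoder. Rahnama Rad \cite{Rad11} gave sufficient conditions for the same decoder with a similar shape to (\ref{eq:minimax}), up to constant factors. Roy, Tewari, and Zhu \cite{RTZ22} proved that it attains the optimal constant when $k=O(\log m)$ and $n$ is a power of $m$. In that regime (\ref{eq:minimax}) reduces to their threshold $2(\log m)/\rho^2$.

Ndaoud and Tsybakov \cite{NT20} gave a polynomial-time method that uses $O(k\log(m/k)+(\log m)/\rho^2)$ measurements. They list the location of the phase transition for $\rho=\Omega(1)$ as an open question. Corollary~\ref{cor:2} answers it, constants included, when $k$ is known.

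\subsection{Relation to Information Theoretic Analyses}
Each entry of the maximum in (\ref{eq:nstar}) has precursors. The expression $2k\log(m/k)/\log(1+k\rho^2)$ is the threshold for known equal values in the regimes of \cite{CCG17,GZ17,RXZ20}, where the last two papers concern approximate recovery. The boundary $\sqrt{2\log m}+\sqrt{2\log k}$ is known for directly observed sparse vectors \cite{BNST18,BMNT22}, and for regression with homogeneous signals and $n$ much larger than $k$ \cite{GJWY12,JJ12}. See \cite{Tak26} for recent thresholds on estimation from direct observations. Our theorems show how these constraints combine for an arbitrary unknown matrix, and that there are no others.

The closest general result we know is \cite{SC17}. For $l=1$ it contains the lower bound $\bar n$ of (\ref{eq:nbar}) below, together with a matching upper bound for various scalings. By (\ref{eq:example}) with small $s$, that lower bound is not tight in general. The sufficient conditions in \cite{JKR11,SC17} carry additive terms that account for the choice of missed rows and for the uncertainty in their values. These terms can affect the leading constant when $k$ grows.

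We avoid this loss by treating large and small errors differently. For large errors, the constraint $n-k\ge n_2$ helps to show that both costs are of lower order (Lemma~\ref{lem:entropy}). For small errors, we compare a statistic of the missed rows alone with a statistic of the false columns alone, so the two counts are never multiplied in the leading term.

\section{Conclusion and Discussion}
\label{sec:conclusion}
Under (\ref{eq:assume}), the threshold for support recovery depends on $W$ only through $c(W)$ and the row norms, and the determinant decoder attains it. Several questions remain. The decoder searches over all supports and needs $k$, and we make no claim about efficient or sparsity-adaptive methods. Our converses are for Gaussian $A$, whereas the converse proof in \cite{JR11} for fixed $k$ covers all matrices obeying a power constraint. When $W$ is known and $k$ is comparable to $n^*(W)$, Theorems~\ref{th:1} and~\ref{th:2} leave a gap of $k$. Finally, Proposition~\ref{prop} shows that a different formula is needed once $l$ reaches the order of $\log m$.

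\appendices
\section{Proof of Theorem~\ref{th:1}}
\label{app:1}
Put $F(M)=\frac12\log\det(I+M)$ for $M\succeq0$. This function is monotone and concave, and $F(B^\tp B)=F(BB^\tp)$. For $M'\succeq0$ and $a\ge1$,
\begin{equation}
F(aM)\le aF(M),\qquad F(M+M')\le F(M)+\tfrac12\tr M',\qquad F(M)\ge\tfrac12\log(1+\tr M).
\label{eq:F}
\end{equation}
We also use three standard facts.
\begin{enumerate}
\item[G1)] The singular values of a $p\times q$ standard Gaussian matrix, $p\ge q$, lie within $\sqrt q+u$ of $\sqrt p$ with probability at least $1-2e^{-u^2/2}$ \cite[Thm.~II.13]{DS01}.
\item[G2)] By the Chernoff bound, $\P\{\chi^2_\nu\ge x\}\le\alpha^{-\nu/2}e^{-(1-\alpha)x/2}$ for $0<\alpha<1$.
\item[G3)] Let $G_1\in\mathbb{R}^{N\times l}$ and $G_2\in\mathbb{R}^{t\times l}$ be independent and standard Gaussian, with $N\ge l$. Then $\det(G_1^\tp G_1)/\det(G_1^\tp G_1+G_2^\tp G_2)$ is distributed as a product of independent $\mathrm{Beta}(\frac{N-i+1}2,\frac t2)$ variables, $i\in[l]$ \cite[Sec.~8.4]{And03}.
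\end{enumerate}

Every $W'\in\Dc(W)$ has $n^*(W')\le n^*(W)$. It therefore suffices to prove $P_e(d^*,W)\to0$ for an arbitrary sequence with $n\ge(1+\epsilon)n^*(W)$, assuming $l=o(n)$ in place of the middle condition in (\ref{eq:assume}). Write $N=n-k$ and $C=C_W$. Then $l=o(N)$, and for all $T$ and $j$,
\begin{equation}
k\le\frac N\epsilon,\qquad NC(T)\ge(1+\epsilon)|T|\log\frac mk,\qquad
\sqrt N\rho_j\ge\left(1+\frac\epsilon3\right)\left(\sqrt{2\log m}+\sqrt{2\log j}\right).
\label{eq:hyp}
\end{equation}
Fix $\delta=\epsilon/100$ and $\eta=\delta^2/225$, and let $m$ be large.

By symmetry take $S_j=j$, and let $S=[k]$. Put $R_U=Y^\tp(I-\Pi_U)Y$. The matrix $R_S=Z^\tp(I-\Pi_S)Z$ is distributed as the Gram matrix of an $N\times l$ standard Gaussian matrix. By G1), the event
\[
\Ec_0=\{(1-\delta)NI\preceq R_S\preceq(1+\delta)NI\}
\]
has probability tending to one. Each competitor of $S$ has the form $U=(S\setminus T)\cup V$, with $T\subseteq S$, $V\subseteq[m]\setminus S$, and $|T|=|V|=t\ge1$. Define
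\[
\tA_T=(I-\Pi_{S\setminus T})A_T,\qquad \tA_V=(I-\Pi_{S\setminus T})A_V,\qquad B_T=(\Pi_S-\Pi_{S\setminus T})Y.
\]
Given $A_{S\setminus T}$, the matrix $[\tA_T,\tA_V]$ is standard Gaussian in a space of dimension $N+t$. The projection onto the span of $\tA_V$ is $\widetilde\Pi=\Pi_U-\Pi_{S\setminus T}$. Moreover, $R_{S\setminus T}=R_S+B_T^\tp B_T$. We must show that, with probability tending to one, $\det R_U>\det R_S$ for all competitors.

\medskip
\textbf{Case 1}: $t>\eta N/\log m$. Call such sets $T$ large, and put $\psi_t=tl+t\log(ek/t)$.

\begin{lemma}
\label{lem:entropy}
For all constants $a,b>0$, $\ \sum_{T\text{ large}}\exp(b\psi_{|T|}-aNC(T))\to0$.
\end{lemma}
\begin{IEEEproof}
We first show that $\psi_t=o(NC(T))$ uniformly over large $T$. Let $u=t/N$, so that $\eta/\log m<u\le1/\epsilon$. By (\ref{eq:F}) and (\ref{eq:hyp}), $C(T)\ge\frac12\log(1+2u\log m)$. Hence
\[
\frac{t\log(ek/t)}{NC(T)}\le\frac{2u\log(e/(\epsilon u))}{\log(1+2u\log m)}.
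\]
If $u\le(\log m)^{-1/2}$, the numerator is $o(1)$ and the denominator is at least $\log(1+2\eta)$. Otherwise the numerator is at most $2/\epsilon$ and the denominator is at least $\frac12\log\log m$. So the ratio tends to zero uniformly.

Since $u^{-1}\log(1+2u\log m)$ decreases in $u$, we have $NC(T)/t\ge\frac\epsilon2\log\log m$. Also $NC(T)/t\ge\log(m/k)$ by (\ref{eq:hyp}). The last condition in (\ref{eq:assume}) now gives $tl=o(NC(T))$ uniformly.

For any constant $K>1$, each term of the sum is therefore eventually at most $e^{-K\psi_t}$. As $\binom kt\le e^{\psi_t}$ and $\psi_t\ge t$, the sum is eventually at most $\sum_{t\ge1}e^{-(K-1)t}$. Let $K\to\infty$.
\end{IEEEproof}

The next two lemmas bound the fit lost by deleting $T$ and the fit regained by adding $V$.

\begin{lemma}
\label{lem:loss}
$\P\{F(B_T^\tp B_T/N)<(1-3\delta)C(T)\}\le2\exp(tl-\delta^2NC(T)/10)$.
\end{lemma}
\begin{IEEEproof}
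Write $B_T=\Theta+\Xi$, with $\Theta=\tA_T\uW_T$ and $\Xi=(\Pi_S-\Pi_{S\setminus T})Z$. Let $\lambda_1,\dots,\lambda_l$ be the eigenvalues of $\uW_T^\tp\uW_T$. After an orthogonal change of basis on the right, the columns of $\Theta$ are $\sqrt{\lambda_i}g_i$, where the $g_i$ are independent standard Gaussian vectors of dimension $N+t$. Let $\zeta_i$ be the squared distance from $g_i$ to the span of $g_1,\dots,g_{i-1}$. The $\zeta_i$ are independent, with laws $\chi^2_{N+t-i+1}$. Gram--Schmidt applied to the columns of $I$ stacked on $\Theta/\sqrt N$ gives, as in \cite{FG98},
\[
\det(I+\Theta^\tp\Theta/N)\ge\prod_{i=1}^l(1+\lambda_i\zeta_i/N).
\]
Put $\omega_i=\lambda_i/(1+\lambda_i)$, so that $\sum_i\omega_i\le2C(T)$. The weighted AM--GM inequality gives $1+\lambda_ix\ge(1+\lambda_i)x^{\omega_i}$. Thus
\[
F(\Theta^\tp\Theta/N)\ge C(T)-\frac12\sum_i\omega_i\log(N/\zeta_i).
\]
Let $s=\lfloor\delta N/8\rfloor$. By Jensen's inequality and the identity $\E(\chi^2_\nu)^{-s}=\prod_{q=1}^s(\nu-2q)^{-1}$,
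\[
\E\prod_i(N/\zeta_i)^{s\omega_i}\le\left(\frac N{N-l-2s}\right)^{s\sum_i\omega_i}\le e^{s\delta C(T)},
\]
because $N/(N-l-2s)\le e^{\delta/2}$ for large $m$. By Markov's inequality, $F(\Theta^\tp\Theta/N)\ge(1-\delta)C(T)$ except with probability $e^{-s\delta C(T)}\le e^{-\delta^2NC(T)/10}$.

Next, $\|\Xi\|^2$ has law $\chi^2_{tl}$. By G2) with $\alpha=1/2$, $\|\Xi\|^2\le\delta^2NC(T)$ except with probability $2^{tl/2}e^{-\delta^2NC(T)/4}$. Finally, $\Theta^\tp\Theta\preceq(1+\delta)B_T^\tp B_T+(2/\delta)\Xi^\tp\Xi$. Outside the two exceptional events, (\ref{eq:F}) yields
\[
(1-\delta)C(T)\le(1+\delta)F(B_T^\tp B_T/N)+\delta C(T),
\]
which implies $F(B_T^\tp B_T/N)\ge(1-3\delta)C(T)$.
\end{IEEEproof}

\begin{lemma}
\label{lem:gain}
For $x\ge0$, $\ \P\{\det R_U\le e^{-2x}\det R_{S\setminus T}\}\le(2/\delta)^{tl}e^{-(1-\delta)Nx}$.
\end{lemma}
\begin{IEEEproof}
Condition on $(A_S,Z)$. Then $\widetilde Y=(I-\Pi_{S\setminus T})Y$ is fixed and almost surely has rank $l$, while $\widetilde\Pi$ is a uniformly random projection of rank $t$ in a space of dimension $N+t$. The ratio
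\[
\Lambda=\frac{\det R_U}{\det R_{S\setminus T}}=\frac{\det(\widetilde Y^\tp(I-\widetilde\Pi)\widetilde Y)}{\det(\widetilde Y^\tp\widetilde Y)}
\]
depends on $\widetilde Y$ only through its column space. By rotation invariance, its law is unchanged if $\widetilde Y$ is replaced by a standard Gaussian matrix independent of $\widetilde\Pi$. So $\Lambda$ has the law in G3).

Let $s=(1-\delta)N/2$ and $a_i=(N-i+1)/2$. For large $m$, $a_i-s\ge\delta N/4$. A $\mathrm{Beta}(a_i,t/2)$ variable is stochastically larger than a $\mathrm{Beta}(a_i,t)$ variable. Its moment of order $-s$ is therefore at most
\[
\prod_{q=0}^{t-1}\frac{a_i+q}{a_i-s+q}\le(2/\delta)^t.
\]
Apply Markov's inequality to $\Lambda^{-s}$.
\end{IEEEproof}

By Lemmas~\ref{lem:entropy} and~\ref{lem:loss}, with probability tending to one $\Ec_0$ holds and every large $T$ satisfies
\[
\frac12\log\frac{\det R_{S\setminus T}}{\det R_S}=F(B_TR_S^{-1}B_T^\tp)\ge\frac{F(B_T^\tp B_T/N)}{1+\delta}\ge(1-4\delta)C(T).
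\]
On this event, $\det R_U\le\det R_S$ implies the event of Lemma~\ref{lem:gain} with $x=(1-4\delta)C(T)$. By (\ref{eq:hyp}), the number of sets $V$ for a given $T$ is at most $(em/t)^t\le\exp(\psi_t+NC(T)/(1+\epsilon))$. The union of these events thus has probability at most
\[
\sum_{T\text{ large}}\exp\left\{\left(1+\log\frac2\delta\right)\psi_{|T|}-\left(1-5\delta-\frac1{1+\epsilon}\right)NC(T)\right\}.
\]
Since $1-5\delta>1/(1+\epsilon)$, this tends to zero by Lemma~\ref{lem:entropy}.

\medskip
\textbf{Case 2}: $1\le t\le\eta N/\log m$. We may assume that this range is nonempty. Define
\[
\widehat W=(A_S^\tp A_S)^{-1}A_S^\tp Y,\qquad G_V=(\Pi_{S\cup V}-\Pi_S)Y=(\Pi_{S\cup V}-\Pi_S)Z.
\]
Note that $G_V$ does not depend on $T$, and that $\|G_V\|^2$ has law $\chi^2_{tl}$. Given $A$, row $j$ of $\widehat W-W$ has law $\Nc(0,\Gamma_j^{-1}I)$, where $\Gamma_j=\|(I-\Pi_{S\setminus\{j\}})A_{\{j\}}\|^2$. Hence $\xi_j=\sqrt{\Gamma_j}\,\langle\widehat{\uW}_j-\uW_j,\uW_j\rangle/\rho_j$ is standard normal. Consider three events, in which $(T,V)$ ranges over all pairs of the present case:
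\begin{align*}
\Ec_1&:\ \text{all eigenvalues of $[\tA_T,\tA_V]^\tp[\tA_T,\tA_V]/N$ lie in $[1-\delta,1+\delta]$},\\
\Ec_2&:\ \|G_V\|^2\le2(1+2\delta)t\log m,\\
\Ec_3&:\ |\xi_j|\le\sqrt{2\log j}+\delta\sqrt{2\log m}\ \text{ for all }j\in[k].
\end{align*}
For $\Ec_1$ use G1) with $u^2=6t\log m$. The singular values are then within $\sqrt t+\sqrt{2t}+u\le5\sqrt{\eta N}=\delta\sqrt N/3$ of $\sqrt N$. So $\P(\Ec_1^c)\le\sum_{t\ge1}2m^{2t}m^{-3t}\to0$. By G2) with $\alpha=\delta$, and because $l=o(\log m)$, we have $\P(\Ec_2^c)\le\sum_{t\ge1}(\delta^{-l/2}m^{-\delta/2})^t\to0$. Lastly, $\P(\Ec_3^c)\le\sum_{j\le k}2j^{-1}m^{-\delta^2}\to0$.

The rest of the argument is deterministic on $\Ec_0\cap\Ec_1\cap\Ec_2\cap\Ec_3$. Since $\Gamma_j\ge(1-\delta)N$, (\ref{eq:hyp}) gives
\[
\sqrt N\|\widehat{\uW}_j\|\ge\sqrt N\rho_j-(1+\delta)|\xi_j|\ge(1+\epsilon/4)\sqrt{2\log m}.
\]
As $B_T=\tA_T\widehat{\uW}_T$, it follows that
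\[
\|B_T\|^2\ge2(1-\delta)(1+\epsilon/2)t\log m\ge2(1+48\delta)t\log m\ge\|G_V\|^2.
\]
By $\Ec_1$, unit vectors in the spans of $\tA_T$ and $\tA_V$ have inner product at most $\delta/(1-\delta)\le2\delta$. Hence $\|\widetilde\Pi B_T\|\le2\delta\|B_T\|$. Let
\[
J=(\Pi_{S\cup V}-\Pi_U)Y=(I-\widetilde\Pi)(B_T+G_V).
\]
The column spaces of $B_T$ and $G_V$ are orthogonal, so
\[
\|J\|^2\ge\|B_T\|^2+\|G_V\|^2-(2\delta\|B_T\|+\|G_V\|)^2\ge(1-5\delta)\|B_T\|^2\ge2(1+40\delta)t\log m.
\]
Now $R_S=R_{S\cup V}+G_V^\tp G_V$ and $R_U=R_{S\cup V}+J^\tp J$. Put $v=2t(\log m)/N\le\delta/2$. By $\Ec_0$ and $\Ec_2$, the eigenvalues of $R_{S\cup V}/N$ lie in $[1-2\delta,1+\delta]$. Then (\ref{eq:F}) gives
\begin{align*}
\log\frac{\det R_S}{\det R_{S\cup V}}&\le\frac{1+2\delta}{1-2\delta}\,v\le(1+5\delta)v,\\
\log\frac{\det R_U}{\det R_{S\cup V}}&\ge\log\left(1+\frac{1+40\delta}{1+\delta}\,v\right)\ge(1+30\delta)v-v^2>(1+5\delta)v.
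\end{align*}
Thus $\det R_U>\det R_S$ in this case too, and Theorem~\ref{th:1} follows.

\section{Proof of Theorem~\ref{th:2}}
\label{app:2}
Let $B$ be a value matrix with $t$ rows, either deterministic or random with a known law and independent of everything else. Write $p(n',m',B)$ for the largest probability of correct recovery with $n'$ measurements and $m'$ candidate rows. It is nondecreasing in $n'$, since measurements can be ignored. Revealing the positions of the rows outside $T$ and subtracting their contribution shows that
\begin{equation}
1-P_e(d,W)\le p(n,m-k+|T|,\uW_T).
\label{eq:genie}
\end{equation}

Let $\Gc$ be the event of correct recovery. For any other law $\Q$ of $(\Sv,A,Y)$, with $L=\log(d\P/d\Q)$, we have the usual change-of-measure bound \cite{PPV10}
\begin{equation}
\P(\Gc\cap\{L\le\gamma\})\le e^\gamma\Q(\Gc).
\label{eq:change}
\end{equation}
In all our choices of $\Q$, the pair $(\Sv,A)$ keeps its law. The first lemma is the MMV form of the converse in \cite{SC17}.

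\begin{lemma}
\label{lem:bulk}
Let $B$ be deterministic and $H=\log\binom{m'}t>0$. If $n'F(B^\tp B)\le(1-\epsilon)H$, then
\[
p(n',m',B)\le\frac8{\epsilon^2H}+e^{-\epsilon H/2}.
\]
\end{lemma}
\begin{IEEEproof}
Under $\Q$, let $Y$ be independent of $(\Sv,A)$ with i.i.d.\ $\Nc(0,\Sigma)$ rows, where $\Sigma=I+B^\tp B$. Then $\Q(\Gc)\le e^{-H}$ and
\[
L=n'F(B^\tp B)+\tfrac12\left(\|Y\Sigma^{-1/2}\|^2-\|Z\|^2\right).
\]
Work in an eigenbasis of $B^\tp B$, with eigenvalues $\lambda_i$. Under $\P$, the last term is a sum of independent variables $\frac12(g^2-z^2)$, $n'$ of them for each $i$, where $g$ and $z$ are standard normal with correlation $(1+\lambda_i)^{-1/2}$. The sum has mean zero and variance $n'\sum_i\lambda_i/(1+\lambda_i)\le2H$. Apply Chebyshev's inequality and (\ref{eq:change}) with $\gamma=(1-\epsilon/2)H$.
\end{IEEEproof}

To obtain $n_2$ we use a different law $\Q$ for each weak row.

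\begin{lemma}
\label{lem:local}
Suppose $n_2/\log m\to\infty$. Let $j$ attain the maximum defining $n_2$, and let $t=\lceil j^{1-\epsilon}\rceil$. If $n'\le(1-\epsilon)n_2$, then $p(n',m-k+t,\uW_{[t]})\to0$.
\end{lemma}
\begin{IEEEproof}
We may take $n'=\lfloor(1-\epsilon)n_2\rfloor$. For $i\in[t]$, let $\Q_i$ be the law obtained by setting row $i$ of the value matrix to zero, and let $L_i=\log(d\P/d\Q_i)$. Under $\Q_i$, given $A$, $Y$, and the other positions, $S_i$ is uniform on $m-k+1$ indices. Hence $\Q_i(\Gc)\le2/m$. With $\gamma=(1-\epsilon/2)\log m-\log t$, summing (\ref{eq:change}) over $i$ gives
\begin{equation}
\P(\Gc)\le2m^{-\epsilon/2}+\P\left\{\min_{i\le t}L_i>\gamma\right\}.
\label{eq:local}
\end{equation}

Let $a_i$ be column $S_i$ of $A$, and put $z_i=Z\uW_i^\tp/\rho_i$ and $\xi_i=\langle a_i,z_i\rangle/\|z_i\|$. Under $\P$,
\[
L_i=\tfrac12\|Z+a_i\uW_i\|^2-\tfrac12\|Z\|^2=\rho_i\|z_i\|\xi_i+\tfrac12\rho_i^2\|a_i\|^2.
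\]
Each $a_i$ and $z_i$ is standard Gaussian. By G1) and $n'/\log m\to\infty$, their norms are $(1+o_P(1))\sqrt{n'}$ uniformly in $i$. Given $(\Sv,Z)$, the $\xi_i$ are i.i.d.\ standard normal. So their minimum, attained at $i^*$ say, equals $-y+O_P(1)$, where $y=\sqrt{2\log t}$.

Put $x=\sqrt{2(1-\epsilon)\log m}$ and $\mu=\sqrt{n'}\rho_{i^*}$. Since $i^*\le t\le j$, the definitions of $n_2$ and $t$ give $0\le\mu\le x+y$ and $y\le x+2$. Hence $|\mu-y|\le x+2$, and
\begin{align*}
L_{i^*}&=\tfrac12\mu^2-\mu y+o_P(\log m)=\tfrac12(\mu-y)^2-\log t+o_P(\log m)\\
&\le(1-\epsilon)\log m-\log t+o_P(\log m).
\end{align*}
The right side of (\ref{eq:local}) therefore tends to zero.
\end{IEEEproof}

It remains to check that one of the two lemmas always applies. Define
\begin{equation}
H_t=\log\binom{m-k+t}t,\qquad\bar n=\max_{\emptyset\ne T\subseteq[k]}\frac{H_{|T|}}{C_W(T)}.
\label{eq:nbar}
\end{equation}
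For $t\in[k]$ we have $H_t\ge\log(m/2)$ and $H_t\ge t\log(m/k)$. In particular, $\bar n\ge n_1$.

\begin{lemma}
\label{lem:cases}
Every subsequence has a further subsequence along which one of the following holds:
\begin{enumerate}
\item[i)] $n_2\ge n_1$ and $n_2/\log m\to\infty$;
\item[ii)] $\max\{n_1,n_2\}\le(1+o(1))\bar n$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Since $\bar n\ge n_1$, only the case $n_2=O(\log m)$ needs an argument. Let $j$ attain the maximum defining $n_2$. Then $\rho_j$ is bounded away from zero. If $\log j=o(\log m)$, taking $T=\{j\}$ gives $\bar n\ge2\log(m/2)/\rho_j^2=(1-o(1))n_2$. Otherwise $j\ge m^a$ along a subsequence, for some $a>0$. Since $C_W([j])\le\frac l2\log(1+j\rho_j^2)\le\frac l2\sqrt j\rho_j$, we get $n_1\ge\sqrt j/(l\rho_j)$. But $n_2\le8(\log m)/\rho_j^2$ and $l=o(\log m)$, so $n_1/n_2\to\infty$. In both cases ii) holds.
\end{IEEEproof}

It suffices to prove Theorem~\ref{th:2} along these subsequences. Under i), combine (\ref{eq:genie}) with Lemma~\ref{lem:local}. Under ii), take $T$ attaining $\bar n$, and combine (\ref{eq:genie}) with Lemma~\ref{lem:bulk}, using $\epsilon/2$ in place of $\epsilon$.

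\section{Proof of Theorem~\ref{th:3}}
\label{app:3}
We need three more lemmas. The first shows that each very strong row with unknown value uses up one measurement.

\begin{lemma}
\label{lem:reduce}
Let $T\subseteq[k]$ have size $t\ge1$. Let $B$ be a random matrix with $l$ columns and rows indexed by $T$, such that almost surely $C_B(T')\ge C_W(T')$ for all $T'\subseteq T$. Then every decoder $d$ satisfies
\[
\inf_{W'\in\Dc(W)}\left(1-P_e(d,W')\right)\le p\left((n-k+t)_+,\,m-k+t,\,B\right).
\]
\end{lemma}
\begin{IEEEproof}
The case $t=k$ is immediate, so let $t<k$. Hold all dimensions fixed. Let $W^\lambda$ equal $B$ on $T$ and $\lambda G$ on the other rows, where $G$ is an independent standard Gaussian matrix. If $T'\not\subseteq T$, then $C_{W^\lambda}(T')\to\infty$ almost surely as $\lambda\to\infty$. So $\P\{W^\lambda\in\Dc(W)\}\to1$. It is thus enough to bound the limit superior, as $\lambda\to\infty$, of the probability of success under the random matrix $W^\lambda$.

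Reveal the positions of the rows outside $T$. Let $A_0$ consist of the corresponding columns of $A$, and $A_1$ of the other $m-k+t$ columns. Then $Y=\lambda A_0G+A_1X_1+Z$, where $X_1$ contains the rows of $B$ at uniformly random positions. Let $O_1$ and $O_2$ be orthonormal bases of the span of $A_0$ and of its orthogonal complement, chosen as functions of $A_0$. Almost surely $O_2$ has $(n-k+t)_+$ columns. Observing $Y$ is equivalent to observing
\[
\lambda^{-1}O_1^\tp Y=O_1^\tp A_0G+\lambda^{-1}O_1^\tp(A_1X_1+Z),\qquad O_2^\tp Y=O_2^\tp A_1X_1+O_2^\tp Z.
\]
Given $(\Sv,A,B,Z)$, the matrix $O_1^\tp A_0G$ has a nondegenerate Gaussian law, and the term added to it is a constant that tends to zero. By dominated convergence, deleting this term changes the joint law of $\Sv$ and the observations by a total variation distance that tends to zero.

After the deletion, condition on $A_0$ and the revealed positions. The pair $(O_1^\tp A_1,O_1^\tp A_0G)$ is independent of $(X_1,O_2^\tp A_1,O_2^\tp Y)$, so it cannot help the decoder. What remains is exactly the problem that defines the right side of the claim.
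\end{IEEEproof}

The second lemma replaces $\uW_T$ by a matrix of rank one that is at least as good on every subset of $T$ and has the same sum capacity.

\begin{lemma}
\label{lem:rankone}
Let $\beta=e^{2C_W(T)}-1$ and $b_i=\sqrt\beta\,\rho_i/\|\uW_T\|$ for $i\in T$. Then $\sum_{i\in T}b_i^2=\beta$, and $\frac12\log(1+\sum_{i\in T'}b_i^2)\ge C_W(T')$ for all $T'\subseteq T$.
\end{lemma}
\begin{IEEEproof}
The first claim is clear. For nonzero $M\succeq0$ put $h(M)=(\det(I+M)-1)/\tr M$. As a function of one eigenvalue $x$, this equals $((1+x)q-1)/(x+s)$, where $s$ is the sum of the other eigenvalues $\lambda_i$ and $q=\prod_i(1+\lambda_i)\le e^s$. Its derivative has the sign of $1-q(1-s)\ge0$. Since ordered eigenvalues are monotone in the order $\preceq$, so is $h$. For nonempty $T'\subseteq T$, therefore,
\[
\sum_{i\in T'}b_i^2=h(\uW_T^\tp\uW_T)\|\uW_{T'}\|^2\ge h(\uW_{T'}^\tp\uW_{T'})\|\uW_{T'}\|^2=e^{2C_W(T')}-1.
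\]
\end{IEEEproof}

The third lemma shows that $t$ rows with sufficiently spread values use up $t$ measurements. We allow $r$ columns for later use.

\begin{lemma}
\label{lem:unknown}
Let $\beta\ge1$. Let $B\in\mathbb{R}^{t\times r}$ have a density bounded by $(t/\beta)^{tr/2}$, and suppose $\E\|B\|^2\le4r\beta$. Put $H=\log\binom{m'}t$. If $n'\ge t+2$ and $\frac r2(n'-t)\log(1+\beta)\le(1-\epsilon)H$, then
\[
p(n',m',B)\le\frac{10n'r}{\epsilon H}+e^{-\epsilon H/2}.
\]
\end{lemma}
\begin{IEEEproof}
Let $D$ be the determinant of the Gram matrix of the $t$ active columns of $A$. Bound the density of $B$ by its maximum and evaluate the Gaussian integral. This shows that the density of $Y$ given $(\Sv,A)$ is at most
\[
(t/\beta)^{tr/2}(2\pi)^{-(n'-t)r/2}D^{-r/2}.
\]
Under $\Q$, let $Y$ be independent of $(\Sv,A)$ with i.i.d.\ $\Nc(0,1+\beta)$ entries. Then $\Q(\Gc)\le e^{-H}$. Using $1+\beta\le2\beta$, we obtain $L\le\frac r2(n'-t)\log(1+\beta)+\Delta$, where
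\[
\Delta=\frac{tr}2\log(4\pi)+\frac r2\log\left(1+\frac{t^t}D\right)+\frac{\|Y\|^2}{2(1+\beta)}\ge0.
\]
The variable $D$ is a product of independent $\chi^2_{n'-i}$ variables, $0\le i<t$. So $\E[t^t/D]\le t^t/t!\le e^t$. Also $\E\|Y\|^2\le4n'r(1+\beta)$. Jensen's inequality gives $\E\Delta\le5n'r$. Apply Markov's inequality to $\Delta$, and (\ref{eq:change}) with $\gamma=(1-\epsilon/2)H$.
\end{IEEEproof}

We now prove the theorem along the subsequences of Lemma~\ref{lem:cases}.

\medskip
\textbf{Case 1}: alternative i) holds. Let $j$ attain the maximum defining $n_2$, and let $t=\lceil j^{1-\epsilon/2}\rceil\le\epsilon k+O(1)$. For large $m$,
\[
n-k+t\le(1-\epsilon)n_2+O(1)\le(1-\epsilon/2)n_2.
\]
Apply Lemma~\ref{lem:reduce} with $B=\uW_{[t]}$, and then Lemma~\ref{lem:local} with $\epsilon/2$.

\medskip
\textbf{Case 2}: alternative ii) holds. Let $T$ attain $\bar n$, and put $t=|T|$ and $\epsilon'=\epsilon/2$. For large $m$,
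\begin{equation}
n-k\le(1-\epsilon')\bar n-\epsilon'k.
\label{eq:case2}
\end{equation}
After passing to a further subsequence, one of three situations occurs.

If $n<k$, apply Lemma~\ref{lem:reduce} to a single row of $W$. No measurement remains, and the bound is $1/(m-k+1)\to0$.

If $n\ge k$ and $t=o(\bar n)$, then eventually $n-k+t\le(1-\epsilon'/2)\bar n$. Apply Lemma~\ref{lem:reduce} with $B=\uW_T$, and then Lemma~\ref{lem:bulk}.

Finally, suppose $n\ge k$ and $\bar n=O(t)$. Then (\ref{eq:case2}) gives $\bar n\ge\epsilon'k\ge\epsilon't$. Hence $n^*(W)=O(t)$, and $t\to\infty$ by (\ref{eq:assume}). Since $\rho_1^2\ge2(\log m)/n_2$ and $n_2=O(t)$,
\[
C_W(T)\ge\tfrac12\log(1+t\rho_1^2)\to\infty,\qquad\frac{H_t}t=\frac{\bar n\,C_W(T)}t\to\infty.
\]
Take $\beta$ and $b_i$ from Lemma~\ref{lem:rankone}. Let the first column of $B$ have entries $b_i+\sqrt{\beta/t}\,u_i$, with $u_i$ i.i.d.\ uniform on $[0,1]$, and let the other columns vanish. By Lemma~\ref{lem:rankone}, this $B$ is admissible in Lemma~\ref{lem:reduce}. Its zero columns produce independent noise and may be discarded. Its first column has density bounded by $(t/\beta)^{t/2}$ and squared norm at most $4\beta$, and $\beta\to\infty$. Put $n'=n-k+t+2$, so that $n'=O(t)=o(H_t)$. Because $k\to\infty$, (\ref{eq:case2}) gives
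\[
\tfrac12(n'-t)\log(1+\beta)=(n-k+2)C_W(T)\le(1-\epsilon')H_t.
\]
Lemma~\ref{lem:unknown} with $r=1$, together with the monotonicity of $p$, shows that the bound in Lemma~\ref{lem:reduce} tends to zero. Theorem~\ref{th:3} follows.

\section{Proofs of Corollary~\ref{cor:3} and Proposition~\ref{prop}}
\label{app:4}
\subsection{Corollary~\ref{cor:3}}
Since $\P\{\chi^2_l\le u\}\le u^{l/2}$ and $l\ge3$, we have $\rho_1^2\ge k^{-3/4}$ with probability tending to one. On this event $n_2=o(k)$. Let $a=1/(8l)$. For $|T|\le ak$ and large $k$, (\ref{eq:F}) and concavity give
\[
\frac{C_W(T)}{|T|}\ge\frac{\log(1+ak^{1/4})}{2ak}\ge\frac{l\log k}{2k}.
\]
For larger sets, choose $b>0$ with $\P\{|\Nc(0,1)|\le b\}=a/4$. The slabs $\{w:|\langle w,u\rangle|\le b\}$, $\|u\|=1$, form a class of finite VC dimension, so their empirical frequencies converge uniformly \cite{VC71}. With probability tending to one, each slab then contains at most $ak/2$ rows of $W$. In that event $\uW_T^\tp\uW_T\succeq(ab^2k/2)I$ whenever $|T|>ak$.

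Altogether, with probability tending to one, $c(W)\ge(1-o(1))\frac{l\log k}{2k}$ and so $n^*(W)\le(1+o(1))n_G$, with deterministic $o(1)$ terms. Theorem~\ref{th:1} applies to every sequence of such matrices, and hence uniformly over them. This proves the first claim.

For the second, monotonicity lets us take $n=k+\lfloor(1-\epsilon)(n_G-k)\rfloor$. With $H=\log\binom mk\sim(1-\theta)k\log m$, we have $nl=o(H)$ and eventually $\frac l2(n-k)\log(1+k)\le(1-\epsilon/2)H$. Apply Lemma~\ref{lem:unknown} with $B=W$, $t=\beta=k$, and $r=l$.

\subsection{Proposition~\ref{prop}}
Here $n\sim2.4(\log m)/\rho_1^2$. Draw the single row $W'$ from $\Nc(0,(3/n)I)$. Then $\|W'\|^2/\rho_1^2\to5/4$ in probability, so $\P\{W'\in\Dc(W)\}\to1$. Let $\P$ be the law of $(\Sv,A,Y)$ averaged over $W'$, and let $Y$ be pure noise under $\Q$. Let $a$ be the active column of $A$, and put $s=3\|a\|^2/n$, which tends to $3$ in probability. Given $(\Sv,A)$, the two laws differ only in the vector $Y^\tp a/\|a\|$, which has covariance $(1+s)I$ under $\P$ and $I$ under $\Q$. Hence, under $\P$,
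\[
L=\frac s2\chi^2_l-\frac l2\log(1+s)=\left(\frac{3-\log4}2+o_P(1)\right)\log m.
\]
The constant is below $0.9$, and $\Q(\Gc)\le1/m$. So (\ref{eq:change}) with $\gamma=0.9\log m$ gives $\P(\Gc)\to0$.

\end{document}
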